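# Chaotic polynomials on $\mathbb C^3$ and on every infinite-dimensional separable Fréchet space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit polynomial map of $\mathbb C^3$ that is topologically mixing on all of $\mathbb C^3$ and has dense periodic points. We deduce that every infinite-dimensional separable Fréchet space, real or complex, carries chaotic and frequently hypercyclic polynomials of every degree $m\ge2$. This is false for $m=1$. We also decide, for every separable Fréchet space except $\mathbb C^2$, whether it carries a polynomial with a dense orbit.

## 1. Introduction

Let $X$ be a separable Fréchet space over $\mathbb K=\mathbb R$ or $\mathbb C$. A *polynomial* on $X$ is a finite sum of maps $x\mapsto A_k(x,\dots,x)$, where $A_k:X^k\to X$ is continuous and $k$-linear, $k\ge0$. A continuous self-map of $X$ is

- *hypercyclic* if it has a dense orbit;
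- *chaotic* if, in addition, its periodic points are dense;
- *frequently hypercyclic* if some orbit visits each nonempty open set along a set of times of positive lower density.

We ask which spaces carry polynomials with these properties.

### Previous results

Every infinite-dimensional separable Fréchet space carries a hypercyclic linear operator (Ansari, Bernal, Bonet–Peris; see [5, 11]). However, some infinite-dimensional separable Banach spaces carry no chaotic operator [4] and no frequently hypercyclic operator [16]. There are even real Banach spaces with an unconditional basis and no chaotic operator [8].

Bernardes [2] showed that a homogeneous polynomial of degree at least two on a Banach space is never hypercyclic. Martínez-Giménez and Peris [13] constructed hypercyclic polynomials of every degree on all complex infinite-dimensional separable Fréchet spaces.

The strongest existence theorems I know are due to Bernardes and Peris [3]. They obtain mixing polynomials of every positive degree on all infinite-dimensional separable Fréchet spaces. They obtain chaotic and frequently hypercyclic ones when the space is also a complex Banach space with an unconditional Schauder decomposition, or a complex Fréchet space with an unconditional basis. This leaves open chaos and frequent hypercyclicity on general spaces, and hypercyclicity in finite dimension.

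In finite dimension, Fornæss and Sibony [10] obtained chaotic *holomorphic* automorphisms of $\mathbb C^n$, $n\ge2$, by a Baire category argument; see also Arosio and Lárusson [1]. That method does not produce polynomials. I know of no earlier polynomial self-map of any $\mathbb C^n$ or $\mathbb R^n$ with an orbit dense in the Euclidean topology.

### New results

Call a map **fully chaotic** if its periodic points are dense and it preserves a strongly mixing Borel probability measure of full support. Such a map is topologically mixing and chaotic. By Birkhoff's ergodic theorem it is also frequently hypercyclic.

**Theorem A.** *The map*
$$F(x,y,z)=\big(z(1-y^2)y^2,\ \ z(1-y^2)(y^2-2x^2),\ \ z^2-90+z(1-y^2)y^2\big)$$
*is fully chaotic on $\mathbb C^3$.*

**Theorem B.**

1. *For every $n\ge3$, $\mathbb C^n$ carries a fully chaotic polynomial.*
2. *Every infinite-dimensional separable Fréchet space, real or complex, carries a fully chaotic polynomial of each degree $m\ge2$.*

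**Theorem C.** *For $n\ge2$, write points of $\mathbb R^n$ as $(\zeta,w_1,\dots,w_{n-2})$ with $\zeta=x+iy$. The following real polynomial map is hypercyclic:*
$$\zeta\mapsto(6+8i)\big((1-xy)^2+x^2\big)\zeta,\qquad w_j\mapsto 9w_j(1-x^2w_j^2).$$

Every orbit of a polynomial on $\mathbb K$ is bounded or tends to infinity. Hence:

**Corollary D.** *A nonzero separable Fréchet space, other than the complex space $\mathbb C^2$, carries a hypercyclic polynomial if and only if its dimension is at least two.*

The case of $\mathbb C^2$ is not settled here.

### The method

The starting point is Cardeccia's construction of hypercyclic bilinear operators [6]. There, each iterate is an iterate of a backward shift multiplied by a scalar weight. The weight is a product of coordinates with exponentially growing exponents. Auxiliary coordinates are used to control it, and the example is then transferred from $\ell_1$ to other spaces.

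We replace the shift by a homogeneous lift $H$ of a Lattès map. Such lifts have orbits with a dense set of directions, as noted in [7], but they attract a ball to the origin. For our map, with $v=(x,y)$,
$$v_n=\Big(\prod_{j<n}\big(z_j(1-y_j^2)\big)^{2^{n-1-j}}\Big)H^n(v_0).$$
The auxiliary coordinate $z$ overcomes the attraction to $v=0$. The factor $1-y^2$ lets very large orbits return.

## 2. A criterion for full chaos

Let $F$ be a polynomial on $\mathbb K^N$ with a repelling fixed point $a$, so all eigenvalues of $DF(a)$ have modulus greater than $1$. A map is *regular* at a point if its derivative there is invertible. Put
$$R=\{b:\ F^n(b)=a\text{ and }F^n\text{ is regular at }b,\text{ for some }n\ge0\}.$$
We call $a$ a **hub** if

- **(H1)** $R$ is dense;
- **(H2)** the points having a backward orbit that converges to $a$ are dense.

This is a global version of Marotto's snap-back repeller [12].

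In a suitable norm there are a closed ball $B$ centred at $a$ and a local inverse $h_0:B\to B$ of $F$ with $h_0(a)=a$ and $\operatorname{Lip}h_0=\rho<1$. A *branch of length $n\ge1$* is a Lipschitz map $h:B\to B$ with $F^n\circ h=\mathrm{id}$. Composing a local inverse with high powers of $h_0$ gives:

$(*)$ If $B_*$ is a neighbourhood of a point of $R\cap\operatorname{int}B$, there are branches $h$ of all sufficiently large lengths with $h(B)\subset B_*$ and $\operatorname{Lip}h\le\frac12$.

Let $Y$ be a separable Banach space, $D\subset Y$ a closed ball centred at $0$, and $P(b,y)=(F(b),\Phi_b(y))$ a continuous map of $\mathbb K^N\times Y$. For a branch $h$ of length $n$ and $b\in B$, define $S_{h,b}$ by
$$P^n(h(b),y)=(b,S_{h,b}(y)).$$
Call $h$ a *loop* if $\operatorname{Lip}h\le\frac12$ and every $S_{h,b}$ maps $D$ into $D$ with Lipschitz constant at most $\frac12$. The loop *visits* a set $\mathcal U$ if $P^k(h(B)\times D)\subset\mathcal U$ for some $0\le k<n$.

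**Lemma 2.1.** *Suppose there are two loops of consecutive lengths, and every nonempty open set is visited by a loop. Then $P$ is fully chaotic.*

*Proof.* Take loops $h_1,h_2,\dots$, of lengths $n_1,n_2,\dots$. Include two of consecutive lengths, and one visiting each member of a countable base. Let $\sigma$ be the shift on $\mathbb N^{\mathbb Z}$. Define
$$b(\omega)=\lim_k h_{\omega_0}\circ\dots\circ h_{\omega_k}(a),\qquad S_\omega=S_{h_{\omega_0},\,b(\sigma\omega)},$$
$$y(\omega)=\lim_k S_{\sigma^{-1}\omega}\circ\dots\circ S_{\sigma^{-k}\omega}(0).$$
Both limits are uniform. The map $\xi=(b,y)$ satisfies
$$\xi(\omega)\in h_{\omega_0}(B)\times D,\qquad P^{n_{\omega_0}}\xi(\omega)=\xi(\sigma\omega).$$
Constant sequences therefore give periodic orbits meeting every nonempty open set.

Choose probabilities $p_i>0$ with $\sum p_in_i<\infty$. Form the tower $\{(\omega,k):0\le k<n_{\omega_0}\}$ over the corresponding Bernoulli shift. It is the stationary Markov chain that moves from $(i,k)$ to $(i,k+1)$ if $k<n_i-1$, and from $(i,n_i-1)$ to $(j,0)$ with probability $p_j$. This chain is irreducible, positive recurrent and aperiodic, hence strongly mixing.

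The map $(\omega,k)\mapsto P^k\xi(\omega)$ intertwines the tower map with $P$. The image measure is strongly mixing and charges every nonempty open set. ∎

**Corollary 2.2.** *A polynomial with a hub is fully chaotic.*

*Proof.* Take $Y=\{0\}$. If $U$ is nonempty and open, (H2) gives $m$ with $F^{-m}(U)\cap\operatorname{int}B\ne\emptyset$. This open set meets $R$ by (H1). Apply $(*)$ and Lemma 2.1. ∎

## 3. Proof of Theorem A

We show that the map $F$ of Theorem A has a hub. Write $v=(x,y)$ and $|v|=\max(|x|,|y|)$. For $v\ne0$, the *direction* of $v$ is $[v]=y/x\in\widehat{\mathbb C}$. Put
$$H(v)=(y^2,\,y^2-2x^2),\qquad f(t)=1-2/t^2,\qquad q(z)=z^2-90.$$
Then $F(v,z)=(v',z')$, where
$$v'=z(1-y^2)H(v),\qquad z'=q(z)+x'.$$
We have $|v|^2\le|H(v)|\le3|v|^2$. If $v'\ne0$, then $v\neq0$, $z\ne0$, $y^2\ne1$ and $[v']=f([v])$.

Moreover $F=Q_3\circ Q_2\circ Q_1$, where
$$Q_1=(y^2,\,y^2-2x^2,\,z),\quad Q_2=((1-x)x,\,(1-x)y,\,z),\quad Q_3=(zx,\,zy,\,q(z)+zx).\tag{1}$$
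Consequently
$$\det DF=16xyz^3(1-y^2)(1-2y^2).\tag{2}$$

We use the following standard one-variable facts [14].

The critical orbits of $f$ are given by $0\mapsto\infty\mapsto1\mapsto-1\mapsto-1$. Both critical points are strictly preperiodic, so the Julia set is the whole sphere. Thus $f^n(\Delta)=\widehat{\mathbb C}$ for every nonempty open $\Delta$ and all large $n$.

The point $\tau=1+i$ is fixed by $f$, and $|f'(\tau)|=\sqrt2$. Its backward orbit $\mathcal T=\bigcup_n f^{-n}(\tau)$ is dense and contains neither $0$ nor $\infty$.

The critical point of $q$ escapes to infinity, so the escaping set of $q$ is open and dense.

### 3.1. Preimages

**Lemma 3.1.** *Let $b'=(v',z')$ with $v'\neq0$. Suppose $z\ne0$, $z^2=z'-x'+90$ and $f(t)=[v']$.*

*(a) There is $v$ with $[v]=t$, $F(\pm v,z)=b'$ and $|v|^2\le2|v'|/|z|$.*

*(b) If $t\ne0,\infty$, each root $y$ of $y^2(1-y^2)=x'/z$ gives a preimage $(y/t,y,z)$ of $b'$. The map $F$ is regular there unless $y^2=\frac12$. For at least one of the two choices of $z$, no root has $y^2=\frac12$.*

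*Proof.* (a) Choose $u=(u_1,u_2)$ with $[u]=t$ and $H(u)=v'/z$. Then $v=su$ gives a preimage when $s^2(1-s^2u_2^2)=1$. With $\xi=s^{-2}$, this reads $\xi^2-\xi+u_2^2=0$. The roots sum to $1$, so one has $|\xi|\ge\frac12$. For that root, $|v|^2\le2|u|^2\le2|v'|/|z|$.

(b) Since $f(t)\ne\infty$, we have $x'\neq0$. The vector $z(1-y^2)H(y/t,y)$ has the same direction and first coordinate as $v'$, so it equals $v'$. Regularity follows from (2). Finally, $y^2=\frac12$ forces $z=4x'$. ∎

Let
$$\mathcal D=\{(v,z):\ \tfrac1{50}<|v|<\tfrac12,\ |z-10|<1\}.$$
For $b'\in\mathcal D$, choose $z$ with $\operatorname{Re}z>0$ and choose $v$ as in Lemma 3.1(a). Then
$$|z-10|\le\tfrac3{20},\qquad \tfrac1{44}\le|v|\le\tfrac13.\tag{3}$$
Indeed, $|z^2-100|\le\frac32$ and $|z+10|\ge10$. Next, $|v|^2\le2|v'|/9\le\frac19$. The lower bound follows from
$$|v'|\le11\cdot\tfrac{10}9\cdot3|v|^2\le37|v|^2,\tag{4}$$
which holds whenever $|z|\le11$ and $|v|\le\frac13$.

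### 3.2. The fixed point and (H2)

Choose a small disc $\Delta$ about $\tau$ on which $|t|>1$ and $|\arg t|<\pi/3$. We may assume that the inverse branch $f_*$ of $f$ fixing $\tau$ maps $\Delta$ onto a relatively compact subset of $\Delta$. Set
$$W=\{(v,z)\in\mathcal D:\ [v]\in\Delta,\ |\arg y|<5\pi/9\}.$$
On $W$ we have $|v|=|y|$. So in the coordinates $([v],y,z)$, the set $W$ is a product of three bounded domains.

For $b'\in W$, let $t=f_*([v'])$ and take $z$ as in (3). The roots of $\eta(1-\eta)=x'/z$ sum to $1$, so by (3) exactly one satisfies $|\eta|\le\frac19$. For this root,
$$\eta=\frac{y'}{[v']\,z\,(1-\eta)},\qquad |\arg\eta|<\frac{5\pi}9+\frac\pi3+0.02+0.12<\pi.$$
Let $y$ be the principal square root of $\eta$. Then $h_0(b')=(y/t,y,z)$ is a holomorphic right inverse of $F$ on $W$. By (3), $h_0(W)$ is relatively compact in $W$.

By the Earle–Hamilton theorem [9], the iterates of a holomorphic self-map of a bounded domain with relatively compact image converge locally uniformly to a fixed point. Call this point $a$. Cauchy's estimates give $Dh_0(a)^n\to0$. Thus $a$ is a repelling fixed point of $F$, with direction $\tau$. Every point of $W$ has a backward orbit converging to $a$.

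Now let $b_0=(v_0,z_0)$ satisfy $v_0\ne0$ and $z_0-x_0+90\ne0$. Choose a backward $f$-orbit $(t_k)$ of $[v_0]$ converging to $\tau$. By Lemma 3.1(a), choose successive preimages $b_k$, $k\ge1$, with
$$[v_k]=t_k,\qquad \operatorname{Re}z_k\ge0,\qquad\operatorname{Re}x_k\le0.$$
Since $\operatorname{Re}(z_k-x_k+90)\ge90$, the construction continues indefinitely and $|z_{k+1}|\ge9$. Therefore, for $k\geq1$,
$$|v_{k+1}|^2\le\tfrac29|v_k|,\qquad |z_{k+1}-10|\le\tfrac1{10}\big(|z_k-10|+|v_k|\big).$$
So $\limsup|v_k|\le\frac29$ and $\limsup|z_k-10|<1$. Then (4) gives $\liminf|v_k|\ge\frac1{37}$.

For large $k$, one of the points $(\pm v_k,z_k)$ therefore lies in $W$, and $F^k$ maps it to $b_0$. This proves (H2).

### 3.3. Proof of (H1)

Every point of $R$ has $v\ne0$ and direction in $\mathcal T$. A preimage of a point of $R$ belongs to $R$ if $F$ is regular there.

Let $\mathcal A\subset\widehat{\mathbb C}\times\mathbb C$ be the set of limits of $([v_k],z_k)$ along sequences $(v_k,z_k)\in R$ with $v_k\to0$. This set is closed.

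**Step 1. For every $\Lambda\ge10$ there is $(t,\zeta)\in\mathcal A$ with $\big|\log|\zeta|-\Lambda\big|\le1$.**

Starting at $a$ and applying (3) repeatedly, we see that $R\cap\mathcal D$ contains a point with any prescribed direction in $\mathcal T$.

Fix $n\ge1$ and put $L=\exp(2^{n+1}\Lambda)$. Choose $t\in\mathcal T$ with $1/L\le|t|\le2/L$, and $b'\in R\cap\mathcal D$ with direction $f(t)$. Take $z$ as in (3), but now take $y^2$ to be the *larger* root of $\eta(1-\eta)=x'/z$. Then $\frac89\le|y|^2\le\frac{10}9$. Lemma 3.1(b) gives a point $(v,z)\in R$ with
$$|z|\le11,\qquad 0.47L\le|x|=|v|\le1.06L.$$

Take successive preimages $(v_0,z_0),\dots,(v_n,z_n)$ of this point by Lemma 3.1(a). At each step choose the sign of $z_k$ so that the preimage is regular. All these points lie in $R$.

We have $L/4\le|z_0|^2\le2L$ and $|v_0|^2\le16|z_0|$. Put $r_k=|v_k|/|z_k|$. We claim that the construction is possible and that
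$$r_k\le\tfrac14,\qquad\big|\log|z_k|-2^{n-k}\Lambda\big|\le1\qquad(0\le k\le n).\tag{5}$$
This holds for $k=0$. If it holds for some $k<n$, then $|z_k|\ge e^9$, so
$$\tfrac12|z_k|\le|z_k-x_k+90|=|z_{k+1}|^2\le2|z_k|.$$
This gives the second inequality in (5) for $k+1$. Lemma 3.1(a) then gives
$$r_{k+1}^2\le 4r_k/|z_{k+1}|,$$
which implies the first.

Since $\log(|z_{k+1}|/4)\ge2^{n-k-2}\Lambda$, the last estimate also yields
$$2^{k+1}\log r_{k+1}\le2^k\log r_k-2^{n-2}\Lambda.$$
Summing over $k<n$ gives $\log r_n\le-n\Lambda/4$. Let $n\to\infty$ and pass to a subsequence.

**Step 2. $\mathcal A=\widehat{\mathbb C}\times\mathbb C$.**

First,
$$(f(t),q(\zeta))\in\mathcal A,\ \ \zeta\ne0\quad\Longrightarrow\quad(t,\zeta)\in\mathcal A.\tag{6}$$
To see this, take $(v'_k,z'_k)\in R$ witnessing the hypothesis. Choose $z_k\to\zeta$ with $z_k^2=z_k'-x_k'+90$, and $t_k\to t$ with $f(t_k)=[v_k']$. Lemma 3.1(a) gives preimages with $v_k\to0$. They are regular for large $k$, which proves (6).

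Let $\Delta'\times V$ be a nonempty open set. Shrink $V$ so that all its $q$-orbits escape and avoid $0$. This is possible because the iterated preimages of $0$ are locally finite in the escaping set.

Near infinity, $q$ is conjugate to $w\mapsto w^2$ by a Böttcher map asymptotic to the identity. Hence there are $0<c_1<c_2$ such that, for all large $n$,
$$q^n(V)\supset\{w:\ c_12^n<\log|w|<c_22^n\}.$$
Also $f^n(\Delta')=\widehat{\mathbb C}$ for large $n$. By Step 1, $f^n(\Delta')\times q^n(V)$ then meets $\mathcal A$. By (6), so does $\Delta'\times V$. Thus the closed set $\mathcal A$ is dense.

**Step 3. The planes $\{y=1\}$ and $\{y=-1\}$ lie in $\overline R$.**

It suffices to treat $b=(x,\pm1,z)$ with $xz\ne0$. Put $t=\pm1/x$. By Step 2 there are $(v_k',z_k')\in R$ with $v_k'\to0$, $[v_k']\to f(t)$ and $z_k'\to q(z)$.

Choose $z_k\to z$ and $t_k\to t$ as in the proof of (6). Choose roots $y_k\to\pm1$ of $y^2(1-y^2)=x_k'/z_k$. By Lemma 3.1(b), $(y_k/t_k,y_k,z_k)\in R$ for large $k$. These points converge to $b$.

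From now on, $(x_n,y_n,z_n)$ denotes the forward iterate $F^n$.

**Step 4. Every nonempty open set $U$ contains a point at which $y_n=\pm1$ for some $n$.**

Suppose not. We may take $U$ to be a ball on which $x\ne0$. By Montel's theorem, $(y_n)$ is normal on $U$.

For each ball $U'\subset U$ and all large $n$, some point of $U'$ has $f^n([v])=0$. At that point $y_n=0$. So every limit function vanishes on a dense set, and $y_n\to0$ locally uniformly.

For $t\in\mathcal T$, let $\Pi_t$ be the plane $\{y=tx\}$. Then $F(\Pi_t)\subset\Pi_{f(t)}$. By (2), the image of a nonempty relatively open subset of $\Pi_t$ has nonempty interior in $\Pi_{f(t)}$. Since $U$ meets some $\Pi_t$, there is a nonempty relatively open set $O\subset\Pi_\tau$ such that
$$|y_n|\le\tfrac1{100}\quad\text{on }O\text{ for all }n\ge0.\tag{7}$$
In the coordinates $(y,z)$ on $\Pi_\tau$, the map is
$$y'=\tau x',\qquad z'=z^2-90+x',\qquad\text{where }x'=zy^2(1-y^2).$$

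Suppose $|z_n|>14$ somewhere on $O$. Replacing $O$ by an open subset of a forward image, we find a point of $O$ with $|z_0|>14$ and $y_0\ne0$. Along its orbit $|z_{n+1}|\ge|z_n|^2/2$, so $|z_n|\ge7^{2^n}$. Hence $|y_{n+1}|\ge7^{2^n}|y_n|^2$, and
$$2^{-n}\log|y_n|\ge\log|y_0|+\tfrac n2\log7\longrightarrow\infty.$$
This contradicts (7).

Thus $|z_n|\le14$ on $O$ for all $n$. The recurrence then forces $|z_n|\ge8$. At any point of these orbits, a tangent vector with $|\dot y|\le|\dot z|$ satisfies
$$|\dot x'|=|y^2(1-y^2)\dot z+z(2y-4y^3)\dot y|\le|\dot z|.$$
Therefore $|\dot y'|\le2|\dot z|$ and $|\dot z'|\ge15|\dot z|$. By induction, $|\partial z_n/\partial z|\ge15^n$ on $O$. This contradicts Cauchy's estimates for the uniformly bounded functions $z_n$.

**Step 5. $R$ is dense.**

Let $U$ be nonempty and open. By Step 4, there are $b\in U$ and $n$ such that $F^n(b)$ lies in one of the planes $\Pi=\{y=\pm1\}$.

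The fibres of $F$ over $\{v\ne0\}$ are finite and lie in $\{v\ne0\}$. So $b$ is isolated in its fibre under $F^n$. By the open mapping theorem, $F^n(U)$ contains an open neighbourhood $V$ of $F^n(b)$.

The critical values of $F^n$ lie in an algebraic hypersurface. Let $\Sigma$ be the union of its irreducible components other than $\Pi$. The open set $V\setminus\Sigma$ meets $\Pi$, so by Step 3 it contains a point $c\in R$.

By (2), $c\notin\Pi$. Thus $c$ is a regular value of $F^n$, and its preimages in $U$ belong to $R$.

So $a$ is a hub, and Corollary 2.2 proves Theorem A. ∎

## 4. Proof of Theorem B(1)

It suffices to apply the following proposition inductively.

**Proposition 4.1.** *Let $F$ be a polynomial on $\mathbb C^N$ with a hub $a$. Let $\varphi$ be a nonconstant affine function with $\varphi(a)=0$. Let $\mu$, with $|\mu|\ge6$, be transcendental over the field $\Bbbk$ generated by the coefficients of $F$ and $\varphi$. Then $(a,0)$ is a hub of*
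$$G(b,w)=\big(F(b),\ \mu w(1-\varphi(b)^2w^2)\big).$$

*Proof.* The derivative at $(a,0)$ is $DF(a)\oplus\mu$, so this fixed point is repelling.

For $w'\ne0$, the substitution $\xi=1/w$ turns $\mu w(1-\varphi^2w^2)=w'$ into $w'\xi^3-\mu\xi^2+\mu\varphi^2=0$. The roots sum to $\mu/w'$, so there is a solution with $|w|\le|w'|/2$. For $w'=0$, take $w=0$. Thus (H2) passes from $F$ to $G$.

For (H1), write $G^n(b,w)=(b_n,w_n)$ and $u_n=\varphi(b_n)w_n$. Let $U$ be a ball and $V$ a disc not containing $0$.

Suppose that every $u_n$ omits $\pm1$ on $U\times V$. Then $(u_n)$ is normal. It is eventually zero at each point of the dense set $(R\cap U)\times V$, so $u_n\to0$. Since $w_n\ne0$ and $w_{n+1}=\mu w_n(1-u_n^2)$, we get $|w_n|\to\infty$. Hence $\varphi(b_n)\to0$ for every $b\in U$. This is impossible, because $U$ contains a point with dense $F$-orbit.

So $u_n(b^0,w^0)=\varepsilon\in\{1,-1\}$ for some $n$ and some $(b^0,w^0)\in U\times V$. The polynomial $u_n(b^0,\cdot)$ vanishes at $0$, so it is nonconstant. For every $b$ near $b^0$ there is therefore $w\in V$ with $u_n(b,w)=\varepsilon$. For such a pair, $w_j=0$ for all $j>n$.

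If also $b\in R$, then $G^j(b,w)=(a,0)$ for large $j$, and
$$\det DG^j(b,w)=\det DF^j(b)\prod_{i<j}\mu(1-3u_i^2).$$
It remains to arrange that $u_i^2\neq\frac13$ for $i<n$.

Outside a proper algebraic set of $b$, all the numbers $\varphi(b_l)$, $l\le n$, are nonzero, and
$$u_{l+1}=\mu\,\frac{\varphi(b_{l+1})}{\varphi(b_l)}\,u_l(1-u_l^2).$$
If $u_i=\pm1/\sqrt3$ for some $i<n$, this recurrence expresses $u_n$ as a polynomial in $\mu$ with zero constant term and coefficients in $\Bbbk(\sqrt3)(b)$. Since $\mu$ is transcendental, the resulting rational function of $b$ is not identically $\varepsilon$.

So the bad values of $b$ lie in a proper algebraic set. Choose $b\in R$ near $b^0$ outside it. ∎

## 5. Proof of Theorem B(2)

### 5.1. A quadratic map with a hub

With $Q_1,Q_2,Q_3$ as in (1), define a quadratic map of $\mathbb C^9$ by
$$Q(b_1,b_2,b_3)=(Q_3(b_3),\,Q_1(b_1),\,Q_2(b_2)).$$
Its third iterate is the product of the maps $Q_3Q_2Q_1$, $Q_1Q_3Q_2$ and $Q_2Q_1Q_3$.

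Suppose the map of Theorem A factors as $F=G_2G_1$, with $G_1,G_2$ polynomial maps of $\mathbb C^3$. Then $G_1$ intertwines $F$ with $G_1G_2$. It is regular at every point of $R$, so it is dominant and has dense range. Hence $G_1(a)$ is a hub of $G_1G_2$.

A tuple of hubs is a hub of the product map, since the time $n$ in the definition of $R$ can always be increased. So the fixed point $(a,Q_1(a),Q_2Q_1(a))$ of $Q$ is a hub of $Q^3$, and therefore of $Q$.

Regarding $\mathbb C^9$ as $\mathbb R^{18}$, we obtain a quadratic polynomial with a hub over either field.

### 5.2. Adding a Banach space

**Proposition 5.1.** *Let $F$ be a polynomial on $\mathbb K^N$ with a hub $a$, and let $B,h_0,\rho$ be as in Section 2. There is a nonconstant affine function $\ell$ with the following property. Let $T$ be an operator on a Banach space $Y$ with $\|T\|<1/\rho$, let $e\in Y$ have dense $T$-orbit, and let $\varphi=\ell^d$ with $d\ge1$. Then*
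$$P(b,y)=\big(F(b),\ \varphi(b)Ty+(1-\varphi(b))e\big)$$
*is fully chaotic.*

*Proof.* Choose $c\in R\cap\operatorname{int}B$ with $c\ne a$. Let $k$ be minimal with $F^k(c)=a$, and put $w=F^{k-1}(c)\ne a$. Choose $\ell$ with $\ell(w)=0$ and $\ell(a)=1$. Thus $P$ resets the second coordinate to $e$ over $w$, and applies $T$ to it over $a$.

Let $g_0$ be the local inverse of $F^k$ sending $a$ to $c$. For large $j$, the map $L_j=g_0\circ h_0^j$ is a branch of length $k+j$, and $\operatorname{Lip}L_j\to0$.

*Claim.* There are continuous maps $\alpha:B\to\mathbb K$ and $\beta:B\to Y$, with $\alpha(a)=1$, such that
$$S_{L_j,b}(y)=\alpha(b)T^je+\beta(b)+E_{j,b}(y),\tag{8}$$
where $E_{j,b}$ is affine and $\|E_{j,b}(0)\|+\operatorname{Lip}E_{j,b}\to0$ uniformly in $b\in B$.

To prove this, start at $(L_j(b),y)$. After $k-1$ steps the base point is within $O(\rho^j)$ of $w$. So after $k$ steps the second coordinate is $y'=e+E'(y)$, where $E'$ is affine with constant and linear parts of norm $O(\rho^j)$.

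Put $\varphi_i=\varphi(h_0^i(b))=1+O(\rho^i)$. The remaining $j$ steps send $y'$ to
$$\varphi_1\cdots\varphi_j\,T^jy'+\sum_{i=1}^j\varphi_1\cdots\varphi_{i-1}(1-\varphi_i)T^{i-1}e.$$
The product converges uniformly, with error $O(\rho^j)$; call its limit $\alpha(b)$. The sum converges uniformly because $\rho\|T\|<1$; call its limit $\beta(b)$. All errors in (8) are $O((\rho\|T\|)^j)$. This proves the claim.

Fix $j_0$ such that $L_j$ and all $E_{j,b}$ have Lipschitz constant at most $\frac12$ for $j\ge j_0$. Choose $M>0$ with $\|S_{L_j,b}(0)\|\le M/4$ for $j\in\{j_0,j_0+1\}$ and all $b\in B$. Let $D$ be the closed ball of radius $M$. Then $L=L_{j_0}$ and $L_{j_0+1}$ are loops of consecutive lengths, and
$$\|S_{L^r,b}(y)\|\le2^{-r}\|y\|+M/2\qquad(r\ge1).\tag{9}$$

Let $U\times V$ be nonempty and open. By (H2) and (H1), there are $s\ge0$ and $b_*\in R\cap\operatorname{int}B$ with
$$\alpha(b_*)\ne0,\qquad F^s(b_*)\in U,\qquad\varphi(F^i(b_*))\ne0\quad(0\le i<s).$$
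The last condition excludes only a nowhere dense set, because each polynomial $\varphi\circ F^i$ equals $1$ at $a$.

Over $b_*$, the fibre map of $P^s$ is a nonzero multiple of $T^s$ plus a constant, so it has dense range. Choose $u\in Y$ with
$$P^s\big(b_*,\,\alpha(b_*)u+\beta(b_*)\big)\in U\times V.$$
By continuity, there are a neighbourhood $B_*\subset B$ of $b_*$ and $\delta>0$ such that $P^s$ maps the bounded set
$$\mathcal N=\{(b,\ \alpha(b)u'+\beta(b)+y'):\ b\in B_*,\ \|u'-u\|<\delta,\ \|y'\|<\delta\}$$
into $U\times V$.

By $(*)$, choose a branch $g$ of length $n>s$ with $g(B)\subset B_*$ and $\operatorname{Lip}g\le\frac12$. The set $P^n(\mathcal N)$ is bounded. By (9), there is $r$ such that every $S_{L^r,b}$ maps its projection to $Y$ into $D$.

There are arbitrarily large $j$ with $\|T^je-u\|<\delta$. For such $j$, put $h=L_j\circ g\circ L^r$. If $j$ is large enough, (8) gives
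$$P^{k+j}(h(B)\times D)\subset\mathcal N.$$
It follows that $S_{h,b}(D)\subset D$ and $P^{k+j+s}(h(B)\times D)\subset U\times V$.

Finally, $\operatorname{Lip}S_{h,b}\le C\sup_{b'}\operatorname{Lip}E_{j,b'}$ with $C$ independent of $j$. So for large $j$, $h$ is a loop visiting $U\times V$. Lemma 2.1 applies. ∎

### 5.3. Transfer to an arbitrary space

We use two published results; see also [11, Chapter 8].

- **Salas [15].** If $A$ is a unilateral backward shift on $\ell_1$ with bounded positive weights, then $I+A$ is hypercyclic.
- **Bonet–Peris [5].** Let $Z$ be an infinite-dimensional separable Fréchet space not isomorphic to $\mathbb K^{\mathbb N}$. There are a null sequence $(x_n)$ with dense span and an equicontinuous sequence of functionals $(x_n^*)$ such that $x_n^*(x_k)=0$ for $n\neq k$ and $0<x_n^*(x_n)\le1$.

Let $Q$ be the quadratic map of §5.1 on $\mathbb K^N$, with its constant $\rho$. Fix $\epsilon>0$ with $1+\epsilon<1/\rho$. By Hahn–Banach, write $X=\mathbb K^N\oplus Z$ with $Z$ closed.

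If $Z\not\cong\mathbb K^{\mathbb N}$, define $J:\ell_1\to Z$ and $S:Z\to Z$ by
$$J\xi=\sum_n\xi_nx_n,\qquad Sz=\epsilon\sum_n2^{-n}x_{n+1}^*(z)\,x_n.$$
If $Z=\mathbb K^{\mathbb N}$, let $J$ be the inclusion and let $S$ be $\epsilon$ times the backward shift.

In both cases $J$ and $S$ are continuous and $J$ has dense range. Also $SJ=JA$, where $A$ is a backward shift with positive weights and $\|A\|\le\epsilon$.

Let $e$ be a hypercyclic vector for $T=I+A$. Let $P$ be the map of Proposition 5.1, with base $Q$ and $d=m-1$. The map $\mathrm{id}\times J$ intertwines $P$ with
$$\widetilde P(b,z)=\Big(Q(b),\ \ell(b)^{m-1}(I+S)z+\big(1-\ell(b)^{m-1}\big)Je\Big).$$
This is a polynomial of degree exactly $m$ on $X$.

A continuous intertwining map with dense range carries a dense set of periodic points to a dense set of periodic points. It also carries a strongly mixing measure of full support to another such measure. Hence $\widetilde P$ is fully chaotic. ∎

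## 6. Proof of Theorem C

By Birkhoff's transitivity theorem, it suffices to prove topological transitivity. Put
$$p(\zeta)=(1-xy)^2+x^2>0,\qquad G(\zeta)=10e^{i\gamma}p(\zeta)\zeta,\qquad e^{i\gamma}=\tfrac{3+4i}5.$$
The number $e^{i\gamma}$ is not an algebraic integer, so $\gamma/\pi$ is irrational. Write $G^k(\zeta)=r_ke^{i\theta_k}=x_k+iy_k$, where $\theta_k=\theta_0+k\gamma$.

**Typical points escape.** Considering separately $|xy|\le\frac12$ and $|xy|>\frac12$ shows that $p(re^{i\theta})\ge\frac14|\cos\theta|$. Hence $r_{k+1}\ge\frac52|\cos\theta_k|\,r_k$.

The mean of $\log(\frac52|\cos\theta|)$ is $\log\frac54>0$. By the ergodic theorem and the Borel–Cantelli lemma, for almost every $\zeta$ the sequence $r_k$ grows at least exponentially and $|\cos\theta_k|\ge k^{-2}$ eventually. Call such points *typical*. For a typical point and large $k$,
$$|x_{k+1}|\ge10x_k^2r_k(k+1)^{-2}\ge|x_k|>0.\tag{10}$$

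**The plane.** Let $U,V\subset\mathbb R^2$ be nonempty and open. We show that $G^j(U)$ meets $V$ for arbitrarily large $j$.

The map $G$ sends each open ray from $0$ onto the ray rotated by $\gamma$. Choose $m$ such that the ray of angle $\pi/2+(m+1)\gamma$ meets $V$. Then there is $r_*>0$ such that, for small $\delta>0$,
$$\{r_*e^{i(\pi/2+\gamma-s)}:\ 0\le s\le\delta\}\subset G^{-m}(V).\tag{11}$$
Shrink $\delta<\pi/4$ so that $20\sqrt{\tan\delta}<r_*$, and so that $U$ contains an arc $\{\zeta e^{is}:0\le s\le\delta\}$ with $\zeta$ typical.

There are arbitrarily large $k$ with $\theta_k\in(\frac\pi2-\delta,\frac\pi2-\frac\delta2)$ modulo $2\pi$. For large such $k$, we have $x_ky_k>1$ and $r_{k+1}>r_*$. The map $G^k$ sends a subarc to a curve in the sector $\frac\pi2-\delta\le\theta\le\frac\pi2$ that joins $G^k(\zeta)$ to the imaginary axis.

This curve contains a point with $xy=1$. At that point $|G|\le20x\le20\sqrt{\tan\delta}<r_*$. So the image of the curve under $G$ meets the arc (11), and $G^{k+1+m}(U)\cap V\ne\emptyset$.

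**The other coordinates.** Consider one further coordinate. Let $w^{(k)}$ be its value at time $k$, and put $u_k=x_kw^{(k)}$. Fix a disc $U\subset\mathbb R^2$ and a nondegenerate compact interval $I$.

For typical $\zeta\in U$ and large $k$, the interval $u_k(\zeta,I)$ is nondegenerate, and (10) gives
$$u_{k+1}=c_ku_k(1-u_k^2),\qquad|c_k|\ge9.$$
If $|u_{k+1}|<2$, then $|u_k|\notin[\frac14,\frac34]$, so $|c_k(1-3u_k^2)|\ge6$. Thus the intervals $u_k(\zeta,I)$ cannot stay in $(-2,2)$ for all large $k$. Since $|u_k|\ge2$ implies $|u_{k+1}|\ge2$, we get $\max_I|u_k(\zeta,\cdot)|\ge2$ for all large $k$.

Choose such a $k$ for which $x_k$ vanishes somewhere on $U$. This is possible because $\gamma/\pi$ is irrational. The open subsets
$$\{\max\nolimits_I|u_k|>1\}\quad\text{and}\quad\{\min\nolimits_I|u_k|<1\}$$
of $U$ are then both nonempty. They cover $U$, because $u_k$ is a polynomial in $w$ vanishing at $w=0$. By connectedness they intersect.

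At a point of the intersection, $w^{(k+1)}=9w^{(k)}(1-u_k^2)$ takes both signs on $I$. So there are a disc $U'\subset U$ and $\epsilon>0$ such that $w^{(k+1)}(\zeta,I)\supset[-\epsilon,\epsilon]$ for all $\zeta\in U'$.

For any real $x$ and $s>0$, the odd function $9w(1-x^2w^2)$ has modulus at least $3s$ at $w=s$ or at $w=s/2$. Hence
$$w^{(k+1+j)}(\zeta,I)\supset[-3^j\epsilon,\,3^j\epsilon]\qquad(\zeta\in U',\ j\ge0).$$

Apply this to each of the $n-2$ further coordinates in turn, shrinking $U'$ each time. Over every $\zeta\in U'$, the images of a given box then contain any prescribed bounded subset of $\mathbb R^{n-2}$ at all large times, uniformly in $\zeta$. The planar case, applied to $U'$, now gives transitivity on $\mathbb R^n$. ∎
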